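\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\fas}{fas}
\DeclareMathOperator{\cyc}{cyc}

\begin{document}
\title{Uniform Tur\'an theorems for unavoidable patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two Tur\'an-type theorems of Gir\~ao and Narayanan with absolute constants, so that they hold for patterns of every order. First, any two-colouring of $K_n$ that is $32n^{-1/t}$-far from being monochromatic contains an unavoidable $t$-colouring. Next, there is an absolute constant $C$ such that, for all $t\ge3$, any $n$-vertex tournament that is $Cn^{-1/\lceil t/2\rceil}$-far from being transitive contains the blow-up of a cyclic triangle with transitive classes of order $t$. We also show that the threshold in the exceptional case $t=2$ is $\Theta(\log n/n)$, as Gir\~ao and Narayanan conjectured. The results for tournaments come from a single bound on the number of cyclic triangles, which extends to unbalanced blow-ups.
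\end{abstract}

\maketitle

\section{Introduction}
By Ramsey's theorem~\cite{ramsey}, every two-colouring of the edges of a large complete graph contains a large monochromatic clique. Bollob\'as asked what else must appear when both colours are used often. A two-colouring of $K_n$ is \emph{$\delta$-far from being monochromatic} if it has at least $\delta n^2$ edges of each colour, and an \emph{unavoidable $t$-colouring} is a two-colouring of $K_{2t}$ in which the edges of one colour form a copy of $K_t$ or two disjoint copies of $K_t$. Let $\CC(t,\delta)$ be the least integer such that, for $n\ge\CC(t,\delta)$, being $\delta$-far from monochromatic forces an unavoidable $t$-colouring. Cutler and Mont\'agh~\cite{cm} proved that this number is finite, and Fox and Sudakov~\cite{fs} proved that it is at most $(8/\delta)^{2t+1}$.

Gir\~ao and Narayanan~\cite{gn} halved the exponent for fixed $t\ge 3$, showing that $\CC(t,\delta)\le (C(t)/\delta)^t$ for some constant $C(t)$. Shorter proofs and asymmetric versions have since appeared~\cite{bhmm,chm}, also with constants depending on $t$. It is remarked in~\cite{gn} that the exponent $(1+o(1))t$ survives while $t$ is below a thrice-iterated logarithm of $1/\delta$, and the authors ask how far it persists. Our first result shows that, as an upper bound, it persists throughout.

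\begin{theorem}\label{colourthm}
For all $t,n\in\N$, any two-colouring of $K_n$ that is $32n^{-1/t}$-far from being monochromatic contains an unavoidable $t$-colouring.
\end{theorem}

In other words, $n\ge(32/\delta)^t$ vertices suffice, which improves on the bound of Fox and Sudakov for every $t$ and every $\delta\le 1/4$. For each $t\ge3$, the theorem is sharp up to a constant factor provided that the case $a=b=t$ of the K\H{o}v\'ari--S\'os--Tur\'an conjecture~\cite{kst},
\begin{equation}\label{kstconj}
\ex(n,K_{a,b})=\Omega(n^{2-1/a})\quad\text{for all } b\ge a\ge2,
\end{equation}
is true. The bound~\eqref{kstconj} is known when $b>(a-1)!$; see~\cite{ars}.

Most of this paper concerns the corresponding problem for tournaments, which was raised by Fox and Sudakov~\cite{fs}. Let $\fas(T)$ be the least number of edges whose reversal makes a tournament $T$ transitive. If $T$ has $n$ vertices, it is \emph{$\delta$-far from being transitive} when $\fas(T)\ge\delta n^2$. The \emph{unavoidable $t$-tournament} $\UU_t$ is obtained from a cyclic triangle by substituting a transitive tournament of order $t$ for each vertex. Let $\DD(t,\delta)$ be the least integer such that, for $n\ge\DD(t,\delta)$, being $\delta$-far from transitive forces a copy of $\UU_t$.

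Fox and Sudakov proved that $\DD(t,\delta)\le(1/\delta)^{O(t/\delta^2)}$, and Long~\cite{long} improved this to $(1/\delta)^{O(t)}$, with a very large constant in the exponent. Gir\~ao and Narayanan~\cite{gn} obtained the exponent $\lceil t/2\rceil$ for fixed $t\ge 3$. They noted that their argument gives this exponent asymptotically while $t$ is below a four-times-iterated logarithm of $1/\delta$. Our second result removes all restrictions on the size of $t$.

\begin{theorem}\label{tourthm}
There is an absolute constant $C>0$ such that, for all $t\ge3$ and $n\in\N$, any tournament on $n$ vertices that is $Cn^{-1/\lceil t/2\rceil}$-far from being transitive contains $\UU_t$.
\end{theorem}

Thus, for a suitable absolute constant $C$, all $t\ge3$ and all $0<\delta<1$, we have
\[
\DD(t,\delta)\le (C/\delta)^{\lceil t/2\rceil}.
\]
The case $t=2$ behaves differently. It is shown in~\cite{gn} that $\DD(2,\delta)$ lies between constant multiples of $\log(1/\delta)/\delta$ and $(\log(1/\delta))^2/\delta$, and it is conjectured there that the lower bound is the truth. Our third result confirms this.

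\begin{theorem}\label{twothm}
The maximum of $\fas(T)$ over all $n$-vertex tournaments $T$ with no copy of $\UU_2$ is $\Theta(n\log n)$. Moreover, $\DD(2,\delta)=\Theta(\log(1/\delta)/\delta)$ as $\delta\to0$.
\end{theorem}

Both upper bounds are cases of a result about unbalanced blow-ups. For $s\le t$, let $\UU_{s,t}$ be the blow-up of a cyclic triangle whose classes are transitive tournaments of orders $s$, $t$ and $t$. The exponent turns out to be governed by the smallest class.

\begin{theorem}\label{genthm}
There is an absolute constant $C>0$ such that the following holds. Let $1\le s\le t$ and $r=\lceil s/2\rceil$. If $T$ is an $n$-vertex tournament with no copy of $\UU_{s,t}$, then
\[
\fas(T)\le
\begin{cases}
C^{t}\,n & \text{if } s=1,\\
C^{t}\,n\log n & \text{if } s=2,\\
C^{t/r}\,n^{2-1/r} & \text{if } s\ge3.
\end{cases}
\]
\end{theorem}

For fixed $s$ and $t\ge2$, this gives the correct order of magnitude unconditionally if $s\le8$ or $t\ge(r-1)!+r$, and conditionally on~\eqref{kstconj} in all other cases. The heart of the proof is a bound on the number $\cyc(T)$ of cyclic triangles in $T$, for which $s=2$ is no longer exceptional.

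\begin{theorem}\label{trithm}
There is an absolute constant $C>0$ such that the following holds. Let $2\le s\le t$ and $r=\lceil s/2\rceil$. If $T$ is an $n$-vertex tournament with no copy of $\UU_{s,t}$, then $\cyc(T)\le C^{t/r}n^{3-1/r}$.
\end{theorem}

Three ideas in our proof come from earlier work. From Long~\cite{long} we take the use of edges that lie in linearly many cyclic triangles. From Gir\~ao and Narayanan~\cite{gn} we take the plan of splitting one class of the blow-up into two halves, and of finding interlacing edges between a densest pair of sets. The passage from cyclic triangles to $\fas(T)$ by repeated cutting follows Fox and Sudakov~\cite{fs}. The main new ingredient is a form of dependent random choice for quadruples, which produces both halves of the split class at once and replaces the repeated applications of Ramsey's theorem in~\cite{gn}.

Section~\ref{prelim} contains the tools that we need. The proof of Theorem~\ref{colourthm}, a short refinement of the argument in~\cite{fs}, is in Section~\ref{sec:col}. In Section~\ref{sec:tour} we prove Theorem~\ref{trithm} and deduce the case $s\ge3$ of Theorem~\ref{genthm}, and hence Theorem~\ref{tourthm}. The cases $s\le2$, including Theorem~\ref{twothm}, are treated in Section~\ref{sec:excep}. Section~\ref{conc} describes what remains open.

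\section{Preliminaries}\label{prelim}
In a tournament, we write $x\to y$ if the edge $xy$ is directed from $x$ to $y$, and $X\to Y$ if $x\to y$ for all $x\in X$ and $y\in Y$. Out- and in-neighbourhoods are denoted by $N^+(\cdot)$ and $N^-(\cdot)$, and their sizes by $d^+(\cdot)$ and $d^-(\cdot)$. A set of vertices is \emph{transitive} if it induces a transitive tournament. Given an ordering of the vertices, an edge $v_j\to v_i$ with $i<j$ is a \emph{backward edge} of \emph{length} $j-i$. Thus $\fas(T)$ is the least number of backward edges in an ordering of $T$. Logarithms are natural, and we make no attempt to optimise constants.

We use the following standard bounds; see~\cite{em,grs}.

\begin{proposition}\label{ram}
Let $k\in\N$. Every two-colouring of the complete graph on $4^{k-1}$ vertices, and every $16$-colouring of the complete graph on $16^{16k}$ vertices, contains a monochromatic $K_k$. Every tournament on $2^{k-1}$ vertices has a transitive set of size $k$.\qed
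\end{proposition}

Our first lemma is a version of dependent random choice; see~\cite{drc} for a survey of the method. We remove the bad sets by sampling rather than by deletion, which lets us use only $k$ random vertices to control $k$-sets.

\begin{lemma}\label{drclem}
Let $k,M\in\N$ and $p>0$, and consider a bipartite graph with non-empty classes $X$ and $W$ and at least $p|X||W|$ edges. If $p^k|X|\ge2M^2$, then there is a set $S\subset X$ of size $M$ all of whose $k$-subsets have at least $M|W|/|X|$ common neighbours.
\end{lemma}
\begin{proof}
Call a $k$-subset of $X$ \emph{bad} if it has fewer than $M|W|/|X|$ common neighbours. Let $U$ be the common neighbourhood of $k$ independent, uniformly random vertices of $W$, and let $\beta$ be the number of bad subsets of $U$. By convexity, $\E|U|\ge p^k|X|\ge2M^2$, so $\E(|U|/M)^k\ge(2M)^k\ge M^k+1$. On the other hand, $\E\beta\le|X|^k(M/|X|)^k=M^k$.

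We may therefore fix $U$ with $(|U|/M)^k\ge\beta+1$, and in particular $|U|\ge M$. The expected number of bad sets inside a uniformly random $M$-subset of $U$ is at most $\beta(M/|U|)^k<1$.
\end{proof}

\begin{lemma}\label{biclique}
Let $k\in\N$ and $p>0$, and let $X$ and $W$ be sets of vertices in a tournament, not necessarily disjoint, with $|X|=|W|\ge(4/p)^k$. Let $F$ be a set of at least $p|X||W|$ edges, each directed from a vertex of $W$ to a vertex of $X$. Then there are transitive $k$-sets $A\subset X$ and $B\subset W$ such that $B\to A$ and all these edges lie in $F$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{drclem} with $M=2^{k-1}$ to the bipartite graph defined by $F$ on disjoint copies of $X$ and $W$. By Proposition~\ref{ram}, we may choose $A$ inside $S$, and then $B$ inside the common neighbourhood of $A$.
\end{proof}

We shall order tournaments by in-degree. The first part of the next lemma is the classical formula of Kendall and Babington Smith~\cite{kbs}.

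\begin{lemma}\label{scores}
Let $v_0,\dots,v_{n-1}$ be the vertices of a tournament $T$, listed so that the in-degrees $d_i=d^-(v_i)$ are non-decreasing. Then
\begin{enumerate}
\item[(i)] $\sum_i d_i^2=\sum_i i^2-2\cyc(T)\le n^3/3$, and the same holds for the out-degrees;
\item[(ii)] the lengths of the backward edges sum to at most $2\cyc(T)$; and
\item[(iii)] $|d_i-i|\le(6\cyc(T))^{1/3}$ for every $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Counting transitive triples by their sinks gives $\sum_i\binom{d_i}{2}=\sum_i\binom i2-\cyc(T)$. Since $\sum_i d_i=\sum_i i$, part (i) follows.

Next, $i-d_i$ is the number of backward edges leaving $v_i$ minus the number entering $v_i$. Hence, for any function $f$, the sum of $f(j)-f(i)$ over all backward edges $v_j\to v_i$ equals $\sum_i f(i)(i-d_i)$. Taking $f(i)=i$ shows that the total length of the backward edges is $L=\sum_i i(i-d_i)$. Taking $f(i)=d_i$ shows that $L'=\sum_i d_i(i-d_i)\ge0$. By (i), we have $L+L'=2\cyc(T)$, which proves (ii).

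It also follows that $\sum_i(i-d_i)^2=L-L'\le2\cyc(T)$. If $d_i=i+h$ with $h>0$, then $i+h\le n-1$ and $d_{i+j}-(i+j)\ge h-j$ for $0\le j\le h$, so $h^3/3\le2\cyc(T)$. The case $d_i<i$ is symmetric, and this proves (iii).
\end{proof}

\begin{lemma}\label{cutting}
Let $r\in\N$, and let $T$ be an $n$-vertex tournament in which every set $S$ of vertices spans at most $K|S|^{3-1/r}$ cyclic triangles. Then $\fas(T)\le20Kn\log n$ if $r=1$, and $\fas(T)\le44Kn^{2-1/r}$ if $r\ge2$.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Order $T$ by in-degree. For $n\ge2$, there are at least $n/4$ ways to cut this ordering into an initial and a terminal segment, of sizes $n_1,n_2\le2n/3$. A backward edge of length $\lambda$ crosses at most $\lambda$ of these cuts. So by Lemma~\ref{scores}(ii), one of them is crossed by at most $8\cyc(T)/n\le8Kn^{2-1/r}$ backward edges.

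Now reorder each of the two segments using the induction hypothesis. For $r=1$, we are done because $n_1\log n_1+n_2\log n_2\le n\log n-n\log(3/2)$ and $20\log(3/2)>8$. For $r\ge2$, we are done because $n_1^{2-1/r}+n_2^{2-1/r}\le\sqrt{2/3}\,n^{2-1/r}$ and $44\sqrt{2/3}+8<44$.
\end{proof}

It remains to prove our form of dependent random choice for quadruples. The way in which we sample is familiar from entropy arguments for Sidorenko's conjecture, such as those in~\cite{ls}. For random variables $\xi$ and $\eta$, we write $p(\xi\mid\eta)$ for the conditional probability of the observed value of $\xi$ given the observed value of $\eta$.

\begin{lemma}\label{guess}
Let $\xi,\eta,\zeta_1,\dots,\zeta_r$ be random variables with finite ranges, where $\xi$ takes at most $N$ values. Suppose that $\zeta_1,\dots,\zeta_r$ are conditionally independent given $(\xi,\eta)$, and that $p(\xi\mid\eta,\zeta_i)\le1/D$ always holds for each $i$. Let $\mathcal E$ be the event that $p(\xi\mid\eta)\ge1/(10N)$. Then $\PP(\mathcal E)\ge9/10$, and if $L$ is a set of size at most $k$ determined by $\zeta_1,\dots,\zeta_r$, then
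\[
\PP(\mathcal E\text{ holds and }\xi\in L)\le k(10N)^{r-1}D^{-r}.
\]
\end{lemma}
\begin{proof}
Fix the value of $\eta$. The values of $\xi$ for which $\mathcal E$ fails have total probability at most $1/10$. For any other value of $\xi$, Bayes' rule gives
\begin{align*}
p(\xi,\zeta_1,\dots,\zeta_r\mid\eta)&=p(\xi\mid\eta)^{1-r}\prod_{i=1}^r p(\xi\mid\eta,\zeta_i)\,p(\zeta_i\mid\eta)\\
&\le(10N)^{r-1}D^{-r}\prod_{i=1}^r p(\zeta_i\mid\eta).
\end{align*}
Sum this over those values that lie in $L$, and then over the values of $\zeta_1,\dots,\zeta_r$.
\end{proof}

A \emph{line} in $V^4$ is a set obtained by fixing three coordinates and letting the fourth vary.

\begin{lemma}\label{box}
Let $r,M\in\N$, let $V$ be a set of size $m$, and let $Q\subset V^4$ be non-empty. Suppose that every line meeting $Q$ contains at least $d$ points of $Q$, where $d>0$ and
\[
\Lambda=d^r/m^{r-1}\ge10^{r+1}M^2.
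\]
Then there are distinct $a_1,\dots,a_M\in V$ and distinct $b_1,\dots,b_M\in V$ such that, for every $r$-set $R$ of indices, the set
\[
Q_R=\{(y,z):(a_j,b_j,y,z)\in Q\text{ for all }j\in R\}
\]
has at least $M$ different first coordinates and at least $M$ different second coordinates.
\end{lemma}
\begin{proof}
Let $x=(a,b)$ consist of the first two coordinates of a uniformly random point of $Q$. Given $x$, choose $w_i=(y_i,z_i)$, for $1\le i\le r$, independently and uniformly from $\{w:(x,w)\in Q\}$. Each $(x,w_i)$ is then uniformly distributed on $Q$. Write $\mathbf w=(w_1,\dots,w_r)$, and define $\mathbf y$ and $\mathbf z$ similarly.

Given $\mathbf w$, choose $x_j=(a_j,b_j)$, for $1\le j\le2M$, independently from the conditional distribution of $x$ given $\mathbf w$. Each $(x_j,\mathbf w)$ has the same distribution as $(x,\mathbf w)$. In particular, $(x_j,w_i)\in Q$ for all $i$ and $j$.

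We first find many pairs with distinct coordinates. Call a value of $x$ \emph{typical} if both $p(a\mid b)$ and $p(b\mid a)$ are at least $1/(10m)$. Each $x_j$ is typical with probability at least $4/5$. By Markov's inequality, the probability that fewer than $M$ of them are typical is at most $2/5$.

Our assumption on lines gives $p(a\mid b,w_i)\le1/d$, so Lemma~\ref{guess} applies with $\xi=a$, $\eta=b$, $\zeta_i=w_i$, $N=m$ and $D=d$. Let $L$ consist of one element $v\in V$ that maximises $\PP(x\text{ is typical and }a=v\mid\mathbf w)$. For $j\ne j'$, the pairs $x_j$ and $x_{j'}$ are independent given $\mathbf w$, so
\[
\PP(x_j\text{ is typical and }a_j=a_{j'})\le\PP(x\text{ is typical and }a\in L)\le\frac{10^{r-1}}{\Lambda}\le\frac1{100M^2}.
\]
The same bound holds for second coordinates. Hence, the probability that two typical pairs agree in some coordinate is at most $2\binom{2M}{2}/(100M^2)\le1/25$.

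Now fix an $r$-set $R\subset\{1,\dots,2M\}$, and let $Z_R$ be the set of second coordinates of $Q_R$. This set is determined by $(x_j)_{j\in R}$ and contains $z_1,\dots,z_r$. The $w_i$ are independent given $x_j$, so $p(\mathbf z\mid\mathbf y,x_j)\le d^{-r}$. We may therefore apply Lemma~\ref{guess} with $\xi=\mathbf z$, $\eta=\mathbf y$, $N=m^r$ and $D=d^r$, with $(x_j)_{j\in R}$ playing the role of the $\zeta_i$. Take $L=(Z_R)^r$ if $|Z_R|<M$, and $L=\emptyset$ otherwise. This gives
\[
\PP(\mathcal E\text{ holds and }|Z_R|<M)\le M^r(10m^r)^{r-1}d^{-r^2}=10^{r-1}(M/\Lambda)^r,
\]
where the event $\mathcal E$ does not depend on $R$. There are at most $(2M)^r$ choices for $R$. So the probability that some $Z_R$ has fewer than $M$ elements is at most
\[
\frac1{10}+\frac1{10}\left(\frac{20M^2}{\Lambda}\right)^r\le\frac3{25}.
\]
The same holds for the first coordinates of the sets $Q_R$.

Since $2/5+1/25+6/25<1$, there is an outcome in which none of these failures occurs. Any $M$ of the typical pairs are then as required.
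\end{proof}

\section{Colourings}\label{sec:col}
We first recall from~\cite{gn} why Theorem~\ref{colourthm} should be sharp. For $t\ge3$, every unavoidable $t$-colouring contains a red triangle or a red $K_{t,t}$. A colouring whose red graph is bipartite and $K_{t,t}$-free therefore contains no such pattern, and it can have at least $\ex(n,K_{t,t})/2$ edges of each colour when $n$ is large.

Like Fox and Sudakov~\cite{fs}, we look for a set in which every $t$ vertices have many common neighbours in both colours.

\begin{proof}[Proof of Theorem~\ref{colourthm}]
Let $\delta=32n^{-1/t}$, and let $R$ and $B$ be the red and blue graphs, with common vertex set $V$. As $\delta\le1/4$, we have $n\ge128^t$.

Let $P$ be the number of triples $(x,y,z)$ with $xy$ red and $yz$ blue. Consider the $4e(R)e(B)$ quadruples $(x,y,z,w)$ with $xy$ red and $zw$ blue. Exactly $P$ of them have $y=z$, at most $(n-1)P$ have $yz$ blue, and at most $(n-1)P$ have $yz$ red. One colour has at least $n(n-1)/4$ edges and the other has at least $\delta n^2$, so
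\[
P\ge\frac{4e(R)e(B)}{2n}\ge\frac{\delta n^2(n-1)}2.
\]

Form a bipartite graph between $V$ and $V\times V$ by joining $y$ to $(x,z)$ whenever $xy$ is red and $yz$ is blue. Its density is at least $p=\delta(1-1/n)/2$. With $M=4^{t-1}$, we have
\[
p^tn=16^t(1-1/n)^t\ge16^t/2\ge2M^2.
\]
By Lemma~\ref{drclem}, there is a set $S$ of $M$ vertices in which the common red and blue neighbourhoods of every $t$-set $X$ satisfy $|N_R(X)||N_B(X)|\ge Mn$. In particular, both have size at least $M$.

By Proposition~\ref{ram}, the set $S$ contains a monochromatic clique $X$ of order $t$, which we may take to be red. Likewise, $N_B(X)$ contains a monochromatic clique $Y$ of order $t$. Whatever the colour of $Y$, the set $X\cup Y$ induces an unavoidable $t$-colouring.
\end{proof}

\section{Tournaments}\label{sec:tour}
We begin with the lower bound. The construction is that of~\cite{gn} with an extra interval in the middle, which makes the distance from transitivity easy to read off.

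\begin{proposition}\label{tourtight}
Let $3\le s\le t$, and set $r=\lceil s/2\rceil$ and $h=\max\{s,t-r+1\}$. For every $n\ge2$, with $m=\lfloor n/2\rfloor$, there is an $n$-vertex tournament $T$ with no copy of $\UU_{s,t}$ such that
\[
\fas(T)\ge\ex(m,K_{r,h})/2\quad\text{and}\quad\cyc(T)\ge m\ex(m,K_{r,h})/2.
\]
\end{proposition}

When $s=t$, we have $h=t$. In general, $h>(r-1)!$ if $s\le8$ or $t\ge(r-1)!+r$, so in these cases Theorems~\ref{genthm} and~\ref{trithm} are sharp by~\cite{ars}.

\begin{proof}[Proof of Proposition~\ref{tourtight}]
Let $H$ be a $K_{r,h}$-free bipartite graph on $m$ vertices with classes $A$ and $B$ and at least $\ex(m,K_{r,h})/2$ edges. Take a set $P$ of $n-m$ new vertices. To form $T$, start with a transitive tournament in which $A\to P\to B$, and reverse the edges of $H$.

Each edge of $H$ forms a cyclic triangle with each vertex of $P$, which gives the bound on $\cyc(T)$. Label the vertices of $H$, and also $m$ vertices of $P$, by the residues modulo $m$. Extending each edge $ab$ of $H$ by the vertex of $P$ labelled $a+b$ gives $e(H)$ edge-disjoint cyclic triangles, so $\fas(T)\ge e(H)$.

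Suppose that $T$ contains $\UU_{s,t}$. Both $A\cup P$ and $B$ are transitive, so some class $W$ of the copy lies in $B$ and some class $U$ lies in $A\cup P$. If $W\to U$, then $H$ contains $K_{s,t}$ and hence $K_{r,h}$. Otherwise, the third class $X$ satisfies $W\to X\to U$. Then, in $H$, the set $X\setminus B$ is completely joined to $W$, and $X\cap B$ is completely joined to $U$.

If $|X|=s$, then one of these two parts of $X$ has at least $r$ vertices, and $H$ contains $K_{r,t}$. If $|X|>s$, then the part joined to the class of size $t$ has fewer than $r$ vertices, so $H$ contains $K_{s,t-r+1}$. As $t-r+1\ge r$, we find a copy of $K_{r,h}$ in either case, a contradiction.
\end{proof}

We turn to the upper bound. For the rest of this section, fix $2\le s\le t$ and put
\[
r=\lceil s/2\rceil,\qquad\ell=40t,\qquad C_0=2^{11000}.
\]
The main step is the following statement about two sets of vertices.

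\begin{proposition}\label{core}
Let $I$ and $J$ be disjoint sets of vertices in a tournament with no copy of $\UU_{s,t}$. Suppose that there are no transitive $\ell$-sets $A\subset I$ and $B\subset J$ with $B\to A$. Then the number of edges directed from $J$ to $I$ is at most $C_0^{t/r}(|I|+|J|)^{2-1/r}$.
\end{proposition}
\begin{proof}
Let $G$ be the bipartite graph whose edges are the pairs $(a,z)\in I\times J$ with $z\to a$. Write $e=e(G)$, $m=|I|+|J|$ and $q=400^\ell$. By Lemma~\ref{biclique} with $p=1/100$ and $k=\ell$,
\begin{equation}\label{sparse}
\text{any $q$-sets $Y\subset I$ and $Z\subset J$ span fewer than $q^2/100$ edges of $G$.}
\end{equation}
This lets us complete a copy of $\UU_{s,t}$ once we have found its smallest class.

\begin{claim}\label{noclass}
No transitive set $X$ of size $2r$ has both $q$ common out-neighbours in $I$ and $q$ common in-neighbours in $J$.
\end{claim}
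\begin{proof}
Suppose that $Z\to X\to Y$ for some $q$-sets $Y\subset I$ and $Z\subset J$. By~\eqref{sparse}, more than half of the edges between $Y$ and $Z$ are directed from $Y$ to $Z$. Since $q\ge8^t$, Lemma~\ref{biclique} gives transitive $t$-sets $Y'\subset Y$ and $Z'\subset Z$ with $Y'\to Z'$. As $2r\ge s$, the set $X\cup Y'\cup Z'$ contains $\UU_{s,t}$, a contradiction.
\end{proof}

First, suppose that $r=1$. Here we use a marking argument of a kind common in the study of forbidden submatrices; compare~\cite{fh}. Mark an edge $(a,b)$ of $G$ if $b$ has fewer than $q$ in-neighbours in $N_G(a)$, or if $a$ has fewer than $q$ out-neighbours in $N_G(b)$. In any tournament, fewer than $2q$ vertices have in-degree less than $q$, and the same is true of out-degrees. So at most $2q|I|+2q|J|$ edges are marked.

If $(a,b)$ were unmarked, then $\{a,b\}$ would have $q$ common in-neighbours in $N_G(a)\subset J$ and $q$ common out-neighbours in $N_G(b)\subset I$, contrary to Claim~\ref{noclass}. Hence $e\le2qm\le C_0^tm$, as required.

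From now on, let $r\ge2$, and suppose that $(I,J)$ is a counterexample with $m$ as small as possible. The hypotheses pass to subsets and $2-1/r\ge3/2$, so
\begin{equation}\label{expand}
e(G[S])\le(|S|/m)^{3/2}e\quad\text{for all }S\subset I\cup J.
\end{equation}
Also, from $C_0^{t/r}m^{2-1/r}<e\le m^2$ we get $m>C_0^t$, and hence $e/m>C_0^t\ge q$.

Call a quadruple $(a,b,y,z)\in I\times J\times I\times J$ \emph{good} if
\[
a\to b\quad\text{and}\quad\{z\}\to\{a,b\}\to\{y\}.
\]
In a good quadruple, both $(a,z)$ and $(y,b)$ are edges of $G$. We next show that a constant proportion of all pairs of edges arise in this way.

\begin{claim}\label{manygood}
There are more than $e^2/100$ good quadruples.
\end{claim}
\begin{proof}
For edges $f=(a,z)$ and $g=(y,b)$ of $G$, write $f\prec g$ if $a\to y$ and $z\to b$. Define the disjoint sets
\[
S_f^+=(N^+(a)\cap I)\cup(N^-(z)\cap J),\qquad S_f^-=(N^-(a)\cap I)\cup(N^+(z)\cap J),
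\]
and suppose that they span $\alpha_fe$ and $\beta_fe$ edges of $G$ respectively. If $g$ is disjoint from $f$, then either $f\prec g$, or $g\prec f$, or $g$ lies inside one of $S_f^+$ and $S_f^-$.

By~\eqref{expand}, we have $\alpha_f^{2/3}+\beta_f^{2/3}\le1$, and therefore
\[
\alpha_f+\beta_f\le\max\{\alpha_f,\beta_f\}^{1/3}\le(\alpha_f^2+\beta_f^2)^{1/6}.
\]
Note that $g$ lies inside $S_f^+$ if and only if $f$ lies inside $S_g^-$. This relation thus defines an oriented graph on the $e$ edges of $G$, in which $f$ has out-degree $\alpha_fe$ and in-degree $\beta_fe$. Extending it to a tournament and applying Lemma~\ref{scores}(i), we see that the average of $\alpha_f^2+\beta_f^2$ is at most $2/3$. By concavity, the average of $\alpha_f+\beta_f$ is at most $(2/3)^{1/6}<0.94$.

Each edge of $G$ meets at most $m$ edges of $G$, itself included. The number of pairs with $f\prec g$ is therefore at least $(0.06e^2-em)/2>e^2/50$.

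If $(a,z)\prec(y,b)$, then $(a,b,y,z)$ is good unless $(a,b)$ is an edge of $G$. The number of exceptions is at most $\sum_{(a,b)\in E(G)}d_G(a)d_G(b)$. To bound this, consider the probability distribution on $I$ that gives mass $d_G(a)/e$ to $a$. All its masses are at most $m/e\le1/q$, so it is a convex combination of uniform distributions on $q$-subsets of $I$. The same is true for $J$. By~\eqref{sparse}, the sum is at most $e^2/100$, and the claim follows.
\end{proof}

Regard the good quadruples as points of $(I\cup J)^4$. Any three coordinates of such a point include an edge of $G$, so at most $2e|I|+2e|J|=2em$ lines contain a good quadruple. Put $d=e/(200m)$. As long as some line contains at least one but fewer than $d$ surviving good quadruples, delete them all. At most $2emd=e^2/100$ quadruples are deleted. By Claim~\ref{manygood}, we are left with a non-empty set $Q$ such that every line meeting $Q$ contains at least $d$ points of $Q$.

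With $M=16^{32\ell}=2^{5120t}$, we have
\[
\frac{d^r}{m^{r-1}}=\frac{e^r}{200^rm^{2r-1}}>\frac{C_0^t}{200^r}\ge10^{r+1}M^2.
\]
Let $a_1,\dots,a_M$ and $b_1,\dots,b_M$ be given by Lemma~\ref{box}. Each pair $(a_j,b_j)$ extends to a good quadruple, so $a_j\in I$, $b_j\in J$ and $a_j\to b_j$.

Colour each pair of indices $j<k$ with one of $16$ colours, according to the directions of the edges $a_ja_k$, $b_jb_k$, $a_jb_k$ and $b_ja_k$. By Proposition~\ref{ram}, there is a monochromatic set of $2\ell$ indices, which we relabel $1,\dots,2\ell$ in increasing order. The sets $\{a_1,\dots,a_{2\ell}\}$ and $\{b_1,\dots,b_{2\ell}\}$ are then transitive. If $b_k\to a_j$ for all $j<k$ in this range, then
\[
\{b_{\ell+1},\dots,b_{2\ell}\}\to\{a_1,\dots,a_\ell\},
\]
contrary to hypothesis. Similarly, we cannot have $b_j\to a_k$ for all $j<k$. Thus $a_j\to b_k$ for all $j,k\le2\ell$, and so $X=\{a_1,\dots,a_r,b_1,\dots,b_r\}$ is transitive.

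Finally, let $R=\{1,\dots,r\}$. For every $(y,z)\in Q_R$, the vertex $y$ is a common out-neighbour of $X$ in $I$, and $z$ is a common in-neighbour of $X$ in $J$. By Lemma~\ref{box}, there are at least $M\ge q$ vertices of each kind. This contradicts Claim~\ref{noclass}.
\end{proof}

To prove Theorem~\ref{trithm}, it remains to find sets $I$ and $J$ to which this proposition applies.

\begin{proof}[Proof of Theorem~\ref{trithm}]
Let $C=32C_0$, and suppose that $T$ is a counterexample with as few vertices as possible. Write $V=V(T)$, $n=|V|$ and $\cyc(T)=\gamma n^3$. Then $1\ge\gamma>C^{t/r}n^{-1/r}$, so $n>C^t$. By minimality, and since $3-1/r\ge2$, we have
\begin{equation}\label{minimal}
\cyc(T[S])\le(|S|/n)^2\cyc(T)\quad\text{for all }S\subset V.
\end{equation}
For an edge $f$ of $T$, let $\tau(f)$ be the number of cyclic triangles containing $f$. Call $f$ \emph{heavy} if $\tau(f)\ge n/20$. Our first claim is a version of an argument in~\cite{fs,long}.

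\begin{claim}\label{noheavy}
There are no transitive $\ell$-sets $A$ and $B$ such that $B\to A$ and all these edges are heavy.
\end{claim}
\begin{proof}
Given such sets, we have
\[
\sum_{v\in V}|N^-(v)\cap A|\,|N^+(v)\cap B|\ge\ell^2n/20.
\]
Each term is at most $\ell^2$, so at least $n/40$ terms are at least $\ell^2/40$. In each of these terms, both factors are at least $\ell/40=t$. By the pigeonhole principle, there are $t$-sets $A'\subset A$ and $B'\subset B$, and a set $W$ of at least $n/(40\cdot4^\ell)\ge2^t$ vertices, such that $A'\to W\to B'$. A transitive $t$-subset of $W$ completes a copy of $\UU_t$, and hence of $\UU_{s,t}$, a contradiction.
\end{proof}

\begin{claim}\label{smallgamma}
We have $\gamma<10^{-6}$.
\end{claim}
\begin{proof}
We count the pairs $(v,\Delta)$ in which $\Delta$ is a cyclic triangle inside $N^+(v)$ or inside $N^-(v)$. By~\eqref{minimal} and Lemma~\ref{scores}(i), their number is at most
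\[
\cyc(T)\sum_{v\in V}\frac{d^+(v)^2+d^-(v)^2}{n^2}\le\frac{2\gamma n^4}3.
\]
On the other hand, if $\Delta$ is a cyclic triangle and $(v,\Delta)$ is not counted, then $v$ forms a cyclic triangle with one of the three edges of $\Delta$. This includes the case where $v$ is a vertex of $\Delta$. Hence, the number of pairs is at least $\gamma n^4-\sum_f\tau(f)^2$. It follows that $\sum_f\tau(f)^2\ge\gamma n^4/3$.

Since $\sum_f\tau(f)=3\gamma n^3$, the edges that are not heavy contribute at most $3\gamma n^4/20$ to this sum of squares. So there are at least $\gamma n^2/6$ heavy edges. If $\gamma\ge10^{-6}$, then we may apply Lemma~\ref{biclique} to the heavy edges with $X=W=V$, $p=10^{-7}$ and $k=\ell$, because $n>C^t\ge(4\cdot10^7)^\ell$. This contradicts Claim~\ref{noheavy}.
\end{proof}

List the vertices as $v_0,\dots,v_{n-1}$ in non-decreasing order of in-degree. By Lemma~\ref{scores}(iii) and Claim~\ref{smallgamma}, we have $|d^-(v_i)-i|<n/50$ for all $i$. If $f$ is a backward edge $v_j\to v_i$ of length at least $n/10$, then
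\[
\tau(f)=|N^-(v_j)\setminus N^-(v_i)|\ge d^-(v_j)-d^-(v_i)\ge n/10-n/25>n/20.
\]
So every such edge is heavy.

For $1\le k\le10$, define the block $V_k=\{v_i:(k-1)n/10\le i<kn/10\}$. By~\eqref{minimal}, the number of cyclic triangles that lie within three consecutive blocks is at most
\[
8(3/10+1/n)^2\cyc(T)\le3\cyc(T)/4.
\]
Any other cyclic triangle has vertices in two blocks whose indices differ by at least $3$. The directed path in the triangle from the later of these vertices to the earlier has at most two edges, so one of its edges goes from some $V_j$ to some $V_i$ with $j\ge i+2$. Each edge lies in at most $n$ triangles, so there are at least $\gamma n^2/4$ edges of this kind. Each of them passes over one of the eight blocks $V_2,\dots,V_9$. Hence, for some $k$, at least $\gamma n^2/32$ edges are directed from $J=\bigcup_{j>k}V_j$ to $I=\bigcup_{i<k}V_i$.

Every edge from $J$ to $I$ has length at least $n/10$ and is therefore heavy. By Claim~\ref{noheavy}, the sets $I$ and $J$ satisfy the hypothesis of Proposition~\ref{core}. Thus
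\[
\gamma\le32C_0^{t/r}n^{-1/r}\le C^{t/r}n^{-1/r},
\]
which is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{genthm} for $s\ge3$, and of Theorem~\ref{tourthm}]
Let $C$ be the constant in Theorem~\ref{trithm}. If $T$ has no copy of $\UU_{s,t}$, then that theorem applies to every subtournament of $T$. Since $r\ge2$, Lemma~\ref{cutting} gives
\[
\fas(T)\le44C^{t/r}n^{2-1/r}\le(44C)^{t/r}n^{2-1/r}.
\]
When $s=t$, we have $t/r\le2$, and so $\fas(T)<45C^2n^{2-1/\lceil t/2\rceil}$.
\end{proof}

\section{Exceptional patterns}\label{sec:excep}
We now treat blow-ups whose smallest class has at most two vertices. When $s=2$, each level of the recursion in Lemma~\ref{cutting} costs the same amount, and this accounts for the logarithm.

\begin{proof}[Proof of Theorem~\ref{genthm} for $s=2$, and of Theorem~\ref{twothm}]
Let $C$ be the constant in Theorem~\ref{trithm}. If $T$ has $n$ vertices and no copy of $\UU_{2,t}$, then every set $S$ spans at most $C^t|S|^2$ cyclic triangles. By Lemma~\ref{cutting},
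\begin{equation}\label{nlogn}
\fas(T)\le20C^tn\log n.
\end{equation}
If $t=2$ and $T$ is $\delta$-far from being transitive, then this gives $n/\log n\le20C^2/\delta$, and hence $n=O(\log(1/\delta)/\delta)$.

The matching construction is from~\cite{gn}, and we include a short verification. Let $T_1$ be a single vertex. Form $T_{k+1}$ from two copies $A$ and $B$ of $T_k$ and a new vertex $z$, with $\{z\}\to A\to B\to\{z\}$. Then $T_k$ has $2^k-1$ vertices.

The tournament $\UU_2$ is strongly connected, and it remains so when any one vertex is removed. So if $T_{k+1}$ contains a copy of $\UU_2$, then the vertices of this copy other than $z$ all lie in $A$ or all lie in $B$. In either case, the copy cannot contain $z$. By induction, no $T_k$ contains $\UU_2$.

A perfect matching between $A$ and $B$ gives $2^k-1$ edge-disjoint cyclic triangles through $z$, none of which uses an edge inside $A$ or $B$. By induction, $T_k$ has $(k-2)2^{k-1}+1$ edge-disjoint cyclic triangles. It is therefore $((k-2)/2^{k+1})$-far from being transitive, which gives the lower bound on $\DD(2,\delta)$. For values of $n$ not of the form $2^k-1$, we add source vertices one at a time.
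\end{proof}

The tournament $T_{k+1}$ has at least $(2^k-1)^2$ cyclic triangles, so Theorem~\ref{trithm} is also sharp for $s=2$.

Finally, we deal with $s=1$. For $t\ge2$, a transitive arrangement of disjoint cyclic triangles has no copy of $\UU_{1,t}$, so a linear bound is the best possible.

\begin{proof}[Proof of Theorem~\ref{genthm} for $s=1$]
We may assume that $t\ge2$. Let $T$ have no copy of $\UU_{1,t}$, and fix an ordering with the fewest backward edges. Let $k$ be the largest number of backward edges entering, or leaving, any one vertex. It suffices to show that $k\le C_1^t$ for an absolute constant $C_1$. So suppose that $k\ge8q$, where $q=8^t$. Reversing both the edges and the ordering if necessary, we may assume that $k$ backward edges enter a vertex $v$.

By Lemma~\ref{biclique} and averaging over $q$-subsets, if $Y\subset N^+(v)$ and $Z\subset N^-(v)$ both have size at least $q$, then more than half of the edges between them go from $Z$ to $Y$. Indeed, otherwise $v$ would lie in a copy of $\UU_{1,t}$.

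For $q\le j\le k/2$, let $Z_j$ consist of the last $j$ in-neighbours of $v$. Let $P_j$ be the interval strictly between $v$ and the first vertex of $Z_j$, and put $Y_j=N^+(v)\cap P_j$. Moving $v$ to the end of $P_j$ cannot reduce the number of backward edges, so $|Y_j|\ge|P_j|/2\ge k/4$.

Some vertex of $Z_q$ sends more than $|Y_q|/2$ backward edges to $Y_q$, and hence $|P_q|\le2|Y_q|\le4k$. Now take $j=\lfloor k/2\rfloor$. The sets $Y_j$ and $Z_j\setminus Z_q$ both lie in $P_q$ and both have size at least $k/4$, and the first precedes the second. So $P_q$ spans at least $k^2/32$ backward edges.

Our ordering is also optimal on the interval $P_q$, and $T$ has no copy of $\UU_{2,t}$. By~\eqref{nlogn},
\[
k^2/32\le\fas(T[P_q])\le80C^tk\log(4k),
\]
which gives the required bound on $k$.
\end{proof}

\section{Conclusion}\label{conc}
We have shown that $\CC(t,\delta)\le(C/\delta)^t$ and $\DD(t,\delta)\le(C/\delta)^{\lceil t/2\rceil}$ for all $t\ge3$ and all $0<\delta<1$, with $C$ absolute, and we have determined the order of $\DD(2,\delta)$. For any fixed $t\ge3$, replacing the constant in Theorem~\ref{colourthm} or Theorem~\ref{tourthm} by a function of $n$ tending to zero would disprove~\eqref{kstconj}.

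We have not been able to remove that conjecture from the lower bounds. It is still needed for colourings when $t\ge4$, and for $\UU_t$ when $t\ge9$. One could hope to bypass it by showing that the two thresholds, measured in edges, are $\Theta(\ex(n,K_{t,t}))$ and $\Theta(\ex(n,K_{\lceil t/2\rceil,t}))$, whatever these Tur\'an numbers may be. For colourings, this is closely related to a conjecture of Hunter, Milojevi\'c, Sudakov and Tomon~\cite{hmst} on induced Tur\'an numbers.

When $t$ is large compared with $1/\delta$, the random colouring in~\cite{fs} gives a lower bound on $\CC(t,\delta)$ with exponent roughly $t/2$, against our $t$. The same factor of two separates the known bounds in the dense Zarankiewicz problem; see~\cite{mubayi} for the latest upper bound there.

Finally, it would be interesting to find the leading constant in Theorem~\ref{twothm}. Our argument gives only a very large upper bound for it.

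\end{document}
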